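# Mean-Field Bound on the Cluster-Size Cutoff of the Forest-Fire Model in Every Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an upper bound on the critical scale of the Drossel–Schwabl forest-fire model in every dimension, without any closure approximation or scaling hypothesis. Let $\theta=f/p$ be the ratio of the lightning and growth probabilities. For every $\varepsilon>0$ and $f\le p\le c\theta^{1+\varepsilon}$, a site belongs to a cluster of at least $n$ trees, not in contact with fire, with probability at most $2\exp(-c\theta^{2+\varepsilon}n)$. The bound is uniform in the lattice size and the initial state, and for instantaneous fires it covers all clusters. The cutoff exponent therefore never exceeds its mean-field value 2. The proof replaces the factorized steady state of renormalization schemes by an exact conditional factorization, and closes a recursion for the number of sites recently reached by fire.

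---

Driven systems with a nearly scale-free steady state are usually analyzed by assuming that their clusters follow a power law up to a cutoff, and that this cutoff diverges as a power of a ratio of time scales. Without a Gibbs measure, neither assumption is easy to justify. A standard example is the forest-fire model (FFM) [1,2], for which one writes $n_{\max}\sim\theta^{-\lambda}$ for the cutoff size and $\xi\sim\theta^{-\nu_R}$ for the correlation length. Simulations give $\lambda\simeq1.15$ in $d=2$ and point to the mean-field value $\lambda=2$ for $d\ge6$ [3,4], although simple scaling is disputed in the plane [5]. With their dynamically driven renormalization group, Vespignani, Zapperi and Loreto [6] found that $\theta$ is a relevant parameter, with $\nu_R\simeq0.7$ in $d=2$. That calculation approximates the steady state by a homogeneous product measure and truncates the recursion, with no estimate of the error.

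Precise results exist in one dimension [7] and on the complete graph [8]. On $\mathbb Z^d$, Dürre studied existence and uniqueness of the dynamics and bounded the probability of large clusters at fixed $\theta$ [9], and Stahl constructed a stationary state [10]. In the plane, the transient around the first percolation time has been analyzed in depth [11]. For $d\ge2$ we know of no published proof that the steady-state cutoff grows at most as a power of $1/\theta$.

In this letter we prove that it does, and that $\lambda\le2$ in every dimension. We treat the automaton itself, with finite fire speed and both parameters $p$ and $f$. Two ingredients are adapted from other settings. Conditioning on the ages of the sites was introduced for the mean-field FFM by Crane, Ráth and Yeo [12]. Comparing cluster probabilities at nearby densities goes back to Newman and to Aizenman, Kesten and Newman [13], and was developed further in Ref. [14]. The new step is the control of sites that a fire has just reached, where such comparisons break down.

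Let $\Lambda$ be a subset of $\mathbb Z^d$ or a discrete torus, containing the origin, and put $\Delta=2d$ and $q=1-p$. Each site is empty, a tree, or burning, and $B_u$ is the set of sites burning at time $u=0,1,\dots$. Each pair $(x,u)$ carries a growth mark with probability $p$ and a lightning mark with probability $f$, all independently. We say that $x$ is *touched* at time $u$ if $(x,u)$ has a lightning mark, or if $x$ or one of its neighbors is in $B_u$. From $u$ to $u+1$, burning sites become empty, touched trees start burning, and empty sites with a growth mark become trees. Nothing else changes. This is the model of Refs. [2,6].

Let $\mathcal C(t)$ be the tree cluster of the origin at time $t$, which is empty if the origin is not a tree. Fix an integer $n\ge1$ and an ordering of the sites. We *explore* the cluster by examining the origin and then, repeatedly, the first unexamined site adjacent to an accepted one. Trees are accepted and other sites are rejected. We stop when $n$ sites have been accepted or nothing is left to examine. Let $Q_n(t)$ be the event that $n$ sites are accepted and no examined site is burning. It occurs, in particular, if $|\mathcal C(t)|\ge n$ and $\mathcal C(t)$ has no burning neighbor.

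Our main result is the following. *For every $d\ge1$ and $0<\varepsilon\le1$ there is $c=c(d,\varepsilon)>0$ such that, if $0<f\le p\le c\theta^{1+\varepsilon}$, then*

$$
\mathbb P\big(Q_n(t)\big)\le 2\exp(-c\,\theta^{2+\varepsilon}n) \tag{1}
$$

*for every $\Lambda$, every initial configuration, every $n\ge1$ and every $t\ge1/p$.*

The exponent has a simple heuristic origin. A cluster of $n$ trees escapes lightning for $\delta/p$ steps with probability about $e^{-\theta\delta n}$. Making all its trees older by that many steps should cost only a factor $e^{-O(\delta^2n)}$, since the first-order contributions of the trees and of the empty boundary cancel. The choice $\delta\sim\theta$ then gives $\theta^2n$. However, a tree that grew just after a fire went past cannot be made older, and we must show that large clusters do not rely on such trees.

We begin the proof with the exact factorization. The event in Eq. (1) involves finitely many sites, so we may take $\Lambda$ finite. By averaging, we may take the initial configuration to be deterministic. Let the *history* $H_t$ consist of $B_0,\dots,B_t$ and the lightning marks before time $t$.

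For $x\notin B_t$, let $u<t$ be the last time at which $x$ was touched. Put $r_x=u+1$ if $x\in B_u$, and $r_x=u$ otherwise. In both cases $x$ is empty at time $r_x$. Indeed, a tree touched at $u$ would burn at $u+1$, which would be a later touch or would put $x$ in $B_t$. If $x$ was never touched, put $r_x=0$ if it was initially empty and $r_x=-\infty$ if it was a tree. We call $m_x=t-r_x$ the *age* of $x$. For $w\le t$, we have $m_x\le w$ if $x$ is touched in $[t-w,t-1]$, and $m_x\ge w$ otherwise.

A value of $H_t$ prescribes all the touches. Run each site separately, with its own growth marks and these prescribed touches. By induction on time, the true process has the given history exactly when its lightning marks are the given ones and every site, run in this way, burns at the prescribed times. The latter is one constraint per site. For $x\notin B_t$ it says that $x$ burns at the right times up to $r_x$ and is empty at $r_x$, so it involves only marks before $r_x$.

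Hence, *given $H_t$, the growth marks of different sites are independent, and those of $x\notin B_t$ from time $r_x$ onward keep their original law.* In particular, the sites outside $B_t$ are trees independently, with probabilities $\rho_x=1-q^{m_x}$.

A *pattern* is a possible set $C$ of $n$ accepted sites. It is connected and determines the set $\hat C\supset C$ of examined sites. We have $|\hat C|\le\Delta n$, and every site of $\hat C\setminus C$ is adjacent to $C$. If $\hat C\cap B_t=\emptyset$, the conditional probability that the exploration yields $C$ is

$$
P_H(C)=\prod_{x\in C}\rho_x\prod_{x\in\hat C\setminus C}(1-\rho_x). \tag{2}
$$

This is the exact counterpart of the product ansatz of Ref. [6], with random local densities in place of the mean density. We write $P_x$ for the factor of $x$ in Eq. (2).

Suppose that $W_H(C)\ge0$ depends only on $H_t$ and $C$, and that $\mathbb E\sum_CW_H(C)\le1$, where the sum runs over patterns with $\hat C\cap B_t=\emptyset$. For any $h>0$, the probability that $Q_n(t)$ occurs and its pattern violates

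$$
W_H(C)\le e^{hn}P_H(C) \tag{3}
$$

is at most $e^{-hn}\,\mathbb E\sum_CW_H(C)\le e^{-hn}$. One admissible choice of $W_H$ is the product (2) with any other history-dependent densities.

We now fix the scales. Below, $A$ denotes constants that depend only on $d$ and $\varepsilon$ and may change from line to line. Let $\alpha_0\le 1$ be a small constant, to be chosen at the end, and put

$$
\alpha=\alpha_0\theta^{\varepsilon/5},\qquad w_0=\lceil\theta\alpha^2/p\rceil,\qquad \delta=pw_0,\qquad h=\delta^2,\qquad \ell=\ln(1/\delta). \tag{4}
$$

We take $c\le\alpha_0^2$, so that $p\le\theta\alpha^2$ and $\theta\alpha^2\le\delta\le2\theta\alpha^2$. With $\kappa=2+5/\varepsilon$ we have $\delta\ge\alpha^\kappa$, and hence $1\le\ell\le\kappa\ln(1/\alpha)$.

The integers $2^iw_0$, $i\ge0$, are called *scales*. Let $T$ be the largest scale with $pT\le\alpha$. Then $pT>\alpha/2$, $4w_0\le T\le t$, and there are at most $3\ell$ scales up to $T$. We shall prove

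$$
\mathbb P\big(Q_n(t)\big)\le A\ell^2e^{-hn}, \tag{5}
$$

and for this we may assume $hn\ge1$.

The first estimate says that few examined sites are touched many times. Put $L=\lceil2\kappa d\rceil+1$ and $M=(\Delta+2)L$. Call a site *crowded* if it has at least $L$ marks of one kind in $[t-T,t-1]$. Sites are crowded independently, each with probability at most $2\alpha^L$. A site needs a growth mark between two burnings. Therefore a site touched more than $M$ times in this interval is crowded or has a crowded neighbor.

Tile $\mathbb Z^d$ by cubes of side $D=\lceil1/h\rceil\le n$. Any pattern is traversed by a walk of at most $2n$ steps from the origin. (On a torus, lift the walk and project the cubes.) Cut the walk into $N=\lceil2n/D\rceil$ pieces of at most $D$ steps, so that $hn\le N\le3hn$. There are at most $3^{dN}$ possibilities for the sequence of cubes in which the pieces start. The $5^d$ cubes around each of these together cover all sites within distance 2 of the pattern, and contain at most $N(5D)^d$ sites.

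Since $D\le2\alpha^{-2\kappa}$, we have $4\alpha^L(5D)^d\le1$ for small $\alpha_0$. The number $X$ of crowded sites in a given cover then satisfies $\mathbb E e^X\le e^N$. By a union bound, with probability at least $1-e^{-N}$ every cover has $X\le(d\ln3+2)N$. Thus, except with probability $e^{-hn}$, every pattern satisfies

$$
\#\{x\in\hat C:\ x\text{ is touched more than }M\text{ times in }[t-T,t-1]\}\le Ahn. \tag{6}
$$

The second estimate compares the cluster with an earlier configuration. Fix a scale $w\le T/4$ and put $s=t-w$. Fix also a scale $g$ with $w\le g\le T/4$ and an integer $0\le j<M$. Let $S$ be the set of sites touched exactly $j$ times in $[t-T,s-1]$ and not at all in $[s-2g,s-1]$. We also allow $g=0$, in which case we put $S=\emptyset$. The set $S$ is determined by $H_s$.

Let $\eta$ consist of the sites outside $S$ that are trees at time $s$, and the sites of $S$ that are trees at time $s-g$. All sites of $\eta$ are trees at time $s$, and all sites of $S\setminus\eta$ are empty at time $s-g$.

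Take a deterministic pattern $C$ and a subset $J\subset C$. Put $O=C\setminus J$, let $\partial O$ be its outer boundary, and put $Y=\partial O\cap\hat C$. Let $G$ be the number of sites of $Y\cap S$ touched in $[s,t-1]$. Consider the two events

(a) $O\subset\eta$ and $Y\cap\eta=\emptyset$;

(b) no site of $O\cup\partial O$ burns in $[s,t-1]$, and no site of $\hat C$ burns at time $t$.

Writing $E$ for their intersection, we claim that

$$
\mathbb E\Big[\mathbf 1_E\,(1-f)^{-w|O|}\,q^{-gG}\Big]\le\mathbb P(\text{a}). \tag{7}
$$

To see this, put $U=O\cup\partial O$. Condition on $H_s$, on $\eta$, on the states outside $U$ at time $s$, on all marks outside $U$ during $[s,t-1]$, and on the lightning marks of $\partial O$ during $[s,t-1]$. These data determine whether (a) holds. They also determine an auxiliary automaton on $\Lambda\setminus U$, started at time $s$ from the true states and driven by the same marks.

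Let $\Gamma$ be the set of sites of $Y\cap S$ that, at some time in $[s,t-1]$, have a lightning mark or a neighbor burning in the auxiliary automaton. On (b) the two automata agree outside $U$ up to time $t$. Hence $\Gamma$ is then exactly the set counted by $G$.

On $E$, the trees of $O$ stand from $s$ to $t$, so $O$ has no lightning mark in $[s,t-1]$. Each $y\in\Gamma$ is touched but does not burn in $[s,t]$, so it was not a tree at time $s$. Being empty at time $s-g$, it had no growth mark in $[s-g,s-1]$. By the factorization at time $s$, when (a) holds all these marks are independent of the conditioning. They are absent with probability $(1-f)^{w|O|}q^{g|\Gamma|}$, which proves Eq. (7).

To sum over $C$ and $J$ we use the weights $\omega(C,J)=3^{-1-\Delta|J|}h^{|J|}(1-h)^{\Delta n}$. For every set $\eta$,

$$
\sum_{(C,J):\ \text{(a) holds}}\omega(C,J)\le1. \tag{8}
$$

Indeed, run the exploration with random answers, labeling each examined site "$O$", "$J$" or "rejected" and accepting the first two kinds. The origin, and any site adjacent to one already labeled $J$, receives each label with probability $1/3$. Any other examined site is adjacent to one labeled $O$. It is labeled $O$ if it lies in $\eta$. Otherwise it is labeled $J$ with probability $h$ and rejected with probability $1-h$. There are at most $1+\Delta|J|$ uniform choices, so each pair satisfying (a) is produced with probability at least $\omega(C,J)$. This gives Eq. (8).

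Now call a site *young* if it is touched in $[t-2w,t-1]$, and *old* otherwise. From here on, $J$ is the set of young sites of $C$. By Eqs. (7) and (8), the weight

$$
W_H(C)=\omega(C,J)\,(1-f)^{-w|O|}\,q^{-gG}\,\mathbb P(E\mid H_t) \tag{9}
$$

is admissible in Eq. (3). With this choice of $J$, condition (b) is automatic, because $O$ is untouched in $[s,t-1]$ and $\hat C\cap B_t=\emptyset$. The conditional probability of (a) factorizes over the sites, as follows.

Put $v_x=w+g$ for $x\in S$ and $v_x=w$ otherwise. An old site has $m_x\ge2w$, and $m_x\ge w+2g$ if it is in $S$. In both cases $v_x\le2m_x/3$. It belongs to $\eta$ with conditional probability $\rho'_x=1-q^{m_x-v_x}$. Let $P'_x$ be $P_x$ with $\rho_x$ replaced by $\rho'_x$.

A young site $y\in Y$ does not burn in $[s,t]$, so if it is empty at time $t$ it is not in $\eta$. This has probability $1-\rho_y$, which is at least $P_y$ because $\rho_y\le2pw\le1/2$. Sites outside $O\cup Y$ are unconstrained. Therefore

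$$
\frac{\mathbb P(E\mid H_t)}{P_H(C)}\ge\prod_{x\in\hat C,\ \text{old}}\frac{P'_x}{P_x}. \tag{10}
$$

To bound this product, we apply Eq. (3) to the product weight in which old sites have density $\rho_x^2/(Z_x\rho'_x)$ and the other densities are unchanged. Here

$$
Z_x=\frac{\rho_x^2}{\rho'_x}+\frac{(1-\rho_x)^2}{1-\rho'_x}
=1+\frac{(1-q^{v_x})^2}{q^{-(m_x-v_x)}-1}\le1+\frac{3p\,v_x^2}{m_x}.
$$

Sites of infinite age keep density 1 and have $Z_x=1$. The result is $\prod P_x/P'_x\le e^{hn}\prod Z_x$, with both products over the old sites of $\hat C$. Combining this with Eq. (3) for the weight (9), and with Eq. (10), we obtain on taking logarithms

$$
fw|O|+pg\,G\le A\ell|J|+Ahn+3p\sum_{x\in\hat C,\ \text{old}}\frac{v_x^2}{m_x}. \tag{11}
$$

We apply Eq. (3) a third time, now changing only the densities of the young sites, to $2\rho_x/(1+\rho_x)$. If $k(w)$ denotes the number of sites of $\hat C$ touched in $[t-w,t-1]$, this gives

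$$
|J|\ln2\le hn+2pw\,k(2w). \tag{12}
$$

There are at most $A\ell^2$ choices of $(w,g,j)$. Outside an event of probability $A\ell^2e^{-hn}$, the occurrence of $Q_n(t)$ thus implies that its pattern satisfies Eq. (6), and Eqs. (11) and (12) for all these choices. To prove Eq. (5) it remains to show that these inequalities are incompatible. The rest of the argument is deterministic.

For $1\le i\le M$ and a scale $w\le T$, let $k_i(w)$ be the number of sites of $\hat C$ whose $i$-th touch in $[t-T,t-1]$ falls in $[t-w,t-1]$. Define

$$
R_0=\frac{\Delta}{pT},\qquad R_j=\max\Big\{R_0,\ \frac{k_i(w)}{pwn}\ :\ i\le j,\ w\le T\Big\},\qquad R=R_M.
$$

Thus $R_j$ measures the largest rate at which the examined sites have received one of their first $j$ touches. Since $R\ge1$ and $h\le(pw)^2\le pw$, Eqs. (6) and (12) give

$$
k(w)\le AR\,pw\,n\quad(w\le T),\qquad |J|\le AR\,(pw)^2n\quad(w\le T/4). \tag{13}
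$$

Next we bound the sum in Eq. (11). Sites untouched in $[t-T,t-1]$ have $m_x\ge T$, and together they contribute at most $R_0pn$ to $\sum1/m_x$. For a scale $w'\le T/2$, the sites last touched in $[t-2w',t-w'-1]$ have $m_x\ge w'$, and there are at most $k(2w')$ of them. Summing over $w'$, the old sites of $\hat C$ satisfy $\sum1/m_x\le A\ell Rpn$.

An old site of $S$ has exactly $j$ touches in $[t-T,t-1]$. For these sites we may use $k_j$ in place of $k$, and for $j=0$ they are all untouched. Hence they satisfy $\sum1/m_x\le A\ell R_jpn$. Since $v_x\le2g$ on $S$, Eq. (11) becomes

$$
fw|O|+pg\,G\le A\ell n\big[(pw)^2R+(pg)^2R_j\big], \tag{14}
$$

where the last term is absent when $g=0$.

Equation (14) yields a recursion for the $R_j$. Fix $j<M$ and a scale $w\le T$, and let $g$ be the smallest scale not less than $w\sqrt{R/R_j}$. If $g>T/4$, then simply $k_{j+1}(w)\le\Delta n=R_0pTn\le4R_j\,pg\,n$.

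If $g\le T/4$, consider a site counted by $k_{j+1}(w)$. If $j\ge1$ and its $j$-th touch occurs at time $s-2g$ or later, it is counted by $k_j(4g)\le4R_j\,pg\,n$. Otherwise it lies in $S$ and is touched in $[s,t-1]$. It then belongs to $J$, or is adjacent to $J$, or is counted by $G$. Using Eqs. (13) and (14) and $pg\le1$, we get

$$
k_{j+1}(w)\le4R_j\,pg\,n+(\Delta+1)|J|+G\le A\ell n\Big[\frac{(pw)^2R}{pg}+pg\,R_j\Big].
$$

In both cases our choice of $g$ gives $k_{j+1}(w)\le A\ell\sqrt{RR_j}\;pw\,n$. Therefore

$$
R_{j+1}\le A\ell\sqrt{R\,R_j}. \tag{15}
$$

Equivalently, $R/R_j\le(A\ell)^2(R/R_{j+1})^2$. Starting from $R/R_M=1$ and iterating $M$ times, we find

$$
R\le(A\ell)^{2^{M+1}}R_0\le(A\ell)^{2^{M+1}}\,\frac{2\Delta}{\alpha}. \tag{16}
$$

The recursion closes because $M$ does not depend on $\theta$: fire can return to a site only after regrowth, so almost all sites are touched a bounded number of times.

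Finally, take $w=w_0$ and $g=0$ in Eq. (14). Since $fw_0=\theta\delta$ and $|O|=n-|J|$, Eqs. (13) and (14) give $\theta\le A\ell\,\delta R$. Inserting $\delta\le2\theta\alpha^2$ and Eq. (16),

$$
1\le\alpha\,\big(A\kappa\ln(1/\alpha)\big)^{2^{M+1}+1}.
$$

This is false for all $\alpha\le\alpha_0$ once $\alpha_0=\alpha_0(d,\varepsilon)$ is small enough, and Eq. (5) follows.

For $K\ge2$ and $y\ge0$ we have $\min\{1,Ke^{-y}\}\le2e^{-y/\log_2K}$. We apply this with $K=A\ell^2$ and $y=hn$. Here $h\ge\alpha_0^4\theta^{2+4\varepsilon/5}$, and with $\alpha_0$ now fixed, $\log_2K\le A\theta^{-\varepsilon/5}$. This completes the proof of Eq. (1).

The restriction to clusters not in contact with fire can be removed at a small price. Under the same hypotheses, for $t\ge1/p+n$,

$$
\mathbb P\big(|\mathcal C(t)|\ge n\big)\le2\exp(-c\,\theta^{2+\varepsilon}n)+2d\,p\,n^2. \tag{17}
$$

To see this, explore at time $t-n$. Except with probability $\Delta n^2p$, no examined site has a growth mark in $[t-n,t-1]$. If in addition $|\mathcal C(t)|\ge n$, the origin is a tree throughout $[t-n,t]$. No examined site was then burning, since the fire would have reached the origin along the accepted trees by time $t$. Nor did the exploration stop short of $n$ trees, since the boundary of the cluster would have remained empty. Thus $Q_n(t-n)$ occurred, which proves Eq. (17).

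The exponents of the FFM are defined in the limit of separated time scales. On a finite lattice, let $p\to0$ at fixed $\theta\le1$ and measure time in units of $1/p$. The marks converge to Poisson processes of rates $1$ and $\theta$, and with probability tending to one each fire ends before the next mark appears. The limit is the model in which lightning removes a whole cluster at once. For this model Eq. (17) gives

$$
\mathbb P\big(|\mathcal C|\ge n\big)\le2\exp(-c\,\theta^{2+\varepsilon}n) \tag{18}
$$

at all times larger than 1, from any initial state. In particular, Eq. (18) holds in the steady state. Since the event is local, it also holds in every infinite-volume limit of steady states.

We can now read off the exponents. In the steady state the origin burns at rate $\theta\langle|\mathcal C|\rangle$ and grows a tree at rate $\rho_e$, the probability that it is empty. This gives the familiar sum rule $\theta\langle|\mathcal C|\rangle=\rho_e$ [2,3]. As also $\langle|\mathcal C|\rangle\ge1-\rho_e$, we have $1/2\le\langle|\mathcal C|\rangle\le1/\theta$. By Eq. (18), sizes above $\theta^{-2-2\varepsilon}$ contribute a bounded amount to any fixed moment. Since $\varepsilon$ is arbitrary, for each $k\ge1$,

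$$
\frac{\langle|\mathcal C|^{k+1}\rangle}{\langle|\mathcal C|^{k}\rangle}\le A_k\,\theta^{-2-\varepsilon},\qquad\langle|\mathcal C|^k\rangle\le A_k\,\theta^{-(2k-1)-\varepsilon}, \tag{19}
$$

with $A_k$ depending only on $k$, $d$ and $\varepsilon$. The correlation length, defined by $\xi^2=\langle\sum_{x\in\mathcal C}|x|^2\rangle/\langle|\mathcal C|\rangle$, obeys $\xi^2\le\langle|\mathcal C|^3\rangle/\langle|\mathcal C|\rangle$. Whichever moment ratio is used to define $n_{\max}$, and with the exponents read as upper limits if they do not exist, we conclude that

$$
\lambda\le2,\qquad\nu_R\le2\qquad\text{for every }d. \tag{20}
$$

If the scaling relation $\lambda=1/(3-\tau)$ of Ref. [3] holds for the cluster-size exponent $\tau$, the first inequality becomes $\tau\le5/2$.

The values $\lambda=2$ and $\tau=5/2$ are those of mean-field theory and those expected for $d\ge6$ [3,4]. If that expectation is correct, no smaller exponent can replace 2 in a bound valid for all dimensions. We have not proved this optimality. Nor do we determine the exponents in low dimensions, and the bound on $\nu_R$ is not expected to be sharp. Our range $p\le c\theta^{1+\varepsilon}$ agrees, up to $\varepsilon$, with the condition for separation of time scales predicted in one dimension and in mean field [3]. The case $f=0$ lies outside it.

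These results bear on the interpretation of self-organized criticality proposed in Ref. [6], where the ratio of time scales acts as an ordinary control parameter with eigenvalue $b^{1/\nu_R}$ under a change of scale by $b$. Equation (20) shows, independently of any renormalization scheme, that such an eigenvalue is at least $b^{1/2}$. The ratio $\theta$ therefore cannot be a marginal parameter whose inverse generates exponentially large scales. In every dimension, producing clusters of $n$ trees with appreciable probability requires tuning $\theta$ down to $n^{-1/2+o(1)}$ or below.

---

[1] P. Bak, K. Chen and C. Tang, Phys. Lett. A **147**, 297 (1990).

[2] B. Drossel and F. Schwabl, Phys. Rev. Lett. **69**, 1629 (1992).

[3] S. Clar, B. Drossel and F. Schwabl, Phys. Rev. E **50**, 1009 (1994).

[4] K. Christensen, H. Flyvbjerg and Z. Olami, Phys. Rev. Lett. **71**, 2737 (1993).

[5] P. Grassberger, New J. Phys. **4**, 17 (2002); G. Pruessner and H. J. Jensen, Phys. Rev. E **65**, 056707 (2002).

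[6] A. Vespignani, S. Zapperi and V. Loreto, Phys. Rev. Lett. **77**, 4560 (1996).

[7] B. Drossel, S. Clar and F. Schwabl, Phys. Rev. Lett. **71**, 3739 (1993); J. van den Berg and A. A. Járai, Commun. Math. Phys. **253**, 633 (2005); X. Bressaud and N. Fournier, Ann. Probab. **38**, 1783 (2010).

[8] B. Ráth and B. Tóth, Electron. J. Probab. **14**, 1290 (2009).

[9] M. Dürre, Electron. J. Probab. **11**, 513 (2006); Electron. Commun. Probab. **11**, 304 (2006); *Self-organized critical phenomena: forest fire and sandpile models*, Ph.D. thesis, LMU München (2009).

[10] A. Stahl, arXiv:1203.5533.

[11] D. Kiss, I. Manolescu and V. Sidoravicius, arXiv:1312.7004; J. van den Berg and P. Nolin, arXiv:1810.08181 and arXiv:2210.05642.

[12] E. Crane, B. Ráth and D. Yeo, arXiv:1811.07981.

[13] C. M. Newman, J. Stat. Phys. **45**, 359 (1986); M. Aizenman, H. Kesten and C. M. Newman, Commun. Math. Phys. **111**, 505 (1987).

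[14] V. Dewan and S. Muirhead, arXiv:2102.12123; T. Hutchcroft, arXiv:2106.06400.
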